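\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\Im}{\mathrm{Im\,}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Approximations of singular vertex couplings:\\
a short proof of norm-resolvent convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Exner and Turek proved that a $2n$-parameter family of singular
couplings on a star graph with $n$ edges can be obtained as
norm-resolvent limits of a central $\delta$ coupling accompanied by
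two $\delta$ interactions on each edge. We give a short proof which
uses neither Green functions nor Krein's formula. It consists in
adding a piecewise linear function to a solution of the limiting
problem and following the sum through the two interactions. The
argument covers all real values of the parameters at once. It shows
that the resolvent difference is of order $d^{1/2}$, also in the trace
norm, where $d$ is the distance between the two interactions, and this
order is optimal.
\end{abstract}

\section{Introduction}

Quantum graphs entered physics as a model of electrons in conjugated
molecules \cite{RS53}, and today they are a standard description of
waves in thin branched structures; see the monograph \cite{BK13} for
an overview. On each edge one has an ordinary differential operator,
while the properties of a junction are encoded in boundary conditions.
Self-adjointness leaves $n^2$ real parameters free at a vertex of
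degree $n$, and one would like to know which simple systems give rise
to a particular choice of them.

If the wave functions are continuous at the vertex, the coupling is of
the $\delta$ type and it is a limit of squeezed potentials \cite{E96}.
For discontinuous ones the basic device is due to Cheon and Shigehara
\cite{CS98}, see also \cite{SMMC99}: several $\delta$ interactions are
brought together while their strengths diverge in a finely tuned way.
On the line this limit was justified in \cite{AN00, ENZ01}, and
permutation-symmetric couplings on star graphs were treated in
\cite{CE04, ET06}. Exner and Turek \cite{ET07} removed the symmetry
assumption. Their main theorem states that two $\delta$ interactions
per edge produce a $2n$-parameter family of couplings in the
norm-resolvent sense. Later all the self-adjoint couplings were
reached with the help of extra edges and vector potentials
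\cite{CET10}. There is also a general theory of graphs with shrinking
edges, developed for fixed vertex conditions \cite{BLS19} or for small
edges of a single length scale \cite{Bo22}; here the couplings diverge
and two small scales are present.

The proof in \cite{ET07} is a long computation. The Green function of
the limit is found from Krein's formula, and that of the approximating
operator from three further applications of it. The kernels are then
expanded, and the Hilbert--Schmidt norm of their difference is split
into nine integrals, one of which is estimated in detail. The proofs
in \cite{CE04, CET10} rest on a comparison of kernels as well.

The aim of this paper is to prove the theorem of \cite{ET07} without
computing any resolvent. We use two known ideas. One is to replace a
solution of the limiting equation by a nearby element of the domain of
the approximating operator, removing a small mismatch by a cut-off.
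This is how Golovaty and Hryniv \cite[Sec.~3.1]{GH13} handle singularly
scaled potentials; Exner and Manko \cite{EM13} carried the method over
to star graphs and obtained a square-root rate. The other is to
transport boundary values through the interactions. This is used to
find the limiting conditions formally in \cite{CS98, SMMC99} and
\cite[Sec.~3.2]{ET07}, and to prove convergence on the line in
\cite{AN00}.

What makes the proof short is the choice of the nearby function. After
a linear substitution on each edge, the limiting coupling is itself a
$\delta$ coupling. Rescaling the new variables, we get initial data
which satisfy the approximating condition in the centre
\emph{exactly}, and from then on the edges can be treated separately.
Moreover, we leave the second derivative of the limiting solution
unchanged, so the correction is a broken line. In contrast to
\cite{EM13}, no auxiliary boundary value problem has to be solved or
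estimated. The whole asymptotic calculation consists of the four lines
\eqref{s1}--\eqref{s4} below, in which only leading terms are needed.

The paper is organized as follows. Section~2 fixes the notation and
lists the standard facts we use. In Section~3 we describe the limiting
and approximating operators, and Section~4 contains the theorem and
its proof. In Section~5 we add that the convergence holds in the trace
norm and that its rate cannot be improved.

\section{Preliminaries}

\subsection{Star graphs}

We consider $n\ge 2$ halflines joined at their endpoints and labelled
by $j\in\hat n:=\{1,\dots,n\}$. The state space is
$\HH=\bigoplus_{j=1}^n L^2(\R^+)$, with elements
$\Psi=(\psi_1,\dots,\psi_n)$. The symbol $\|\cdot\|$ means an $L^2$
norm or the corresponding operator norm. All our Hamiltonians act as
$\psi_j\mapsto-\psi_j''$ away from finitely many vertices, on
functions which are of class $W^{2,2}$ on the intervals into which the
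vertices divide the graph. We will need the Sobolev inequality
\begin{equation}\label{sobolev}
\|f\|_\infty+\|f'\|_\infty\le C\,(\|f\|+\|f''\|)\,,
\qquad f\in W^{2,2}(\R^+)\,,
\end{equation}
and the bound $\|(T-z)^{-1}\|\le|\Im z|^{-1}$ for a self-adjoint $T$.

\subsection{Vertex couplings}

Linear conditions imposed in the centre of the star define a
self-adjoint operator if and only if the admissible boundary values
$(\Psi(0),\Psi'(0))$ form an $n$-dimensional subspace of $\C^{2n}$ on
which the form
\begin{equation}\label{form}
\sum_{j=1}^n\Big(\overline{\psi_j(0)}\,\tilde\psi_j'(0)
-\overline{\psi_j'(0)}\,\tilde\psi_j(0)\Big)
\end{equation}
vanishes identically. On a graph with several vertices it suffices to
have this property at each of them \cite{KS99}. The basic example is
the \emph{$\delta$ coupling} of strength $u\in\R$,
\begin{equation}\label{delta}
\psi_1(0)=\dots=\psi_n(0)=:\psi(0)\,,\qquad
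\sum_{j=1}^n\psi_j'(0)=u\,\psi(0)\,.
\end{equation}
At an interior point $b$ of an edge, viewed as a vertex of degree two,
it becomes the \emph{$\delta$ interaction} of strength $v\in\R$,
\begin{equation}\label{interaction}
f(b_+)=f(b_-)=:f(b)\,,\qquad f'(b_+)-f'(b_-)=v\,f(b)\,.
\end{equation}

\section{The Cheon--Shigehara scheme on a star graph}

\subsection{The limiting couplings}

Fix $\omega\in\R$ and $\vec\alpha,\vec\beta\in\R^n$. As in
\cite{ET07}, the operator $H=H^{\omega,\vec\alpha,\vec\beta}$ is
defined by the conditions
\begin{equation}\label{ET}
\begin{gathered}
(\alpha_j\beta_j-1)\psi_j(0)-\alpha_j\psi_j'(0)
=(\alpha_k\beta_k-1)\psi_k(0)-\alpha_k\psi_k'(0)\,,
\qquad j,k\in\hat n\,,\\
\sum_{j=1}^n\Big(\frac{\omega}{n}(\alpha_j\beta_j-1)-\beta_j\Big)\psi_j(0)
+\sum_{j=1}^n\Big(1-\frac{\omega}{n}\alpha_j\Big)\psi_j'(0)=0\,.
\end{gathered}
\end{equation}
There the normalization $(\alpha_1\beta_1-1)^2+\alpha_1^2=1$ reduces
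the number of parameters to $2n$; we do not need to impose it. Let us
introduce the variables
\begin{equation}\label{pq}
q_j:=\psi_j'(0)-\beta_j\psi_j(0)\,,\qquad
p_j:=\psi_j(0)+\alpha_jq_j\,.
\end{equation}
The first line of \eqref{ET} then reads $-p_j=-p_k$ and the second one
$\sum_j(q_j-\frac{\omega}{n}p_j)=0$. Thus \eqref{ET} is equivalent to
\begin{equation}\label{limit}
p_1=\dots=p_n=:p\,,\qquad \sum_{j=1}^n q_j=\omega p\,,
\end{equation}
which has the form \eqref{delta}. Each substitution
$(\psi_j(0),\psi_j'(0))\mapsto(p_j,q_j)$ is real and has determinant
one, hence it preserves the form \eqref{form}. Consequently, $H$ is
self-adjoint.

\subsection{The approximating family}

For $0<d\le\frac12$ put $D:=d^3$ and $L:=d^3+d$, so that $L<1$. The
self-adjoint operator $H_d=H^{u,\vec v,\vec w}(d)$ has the coupling
\eqref{delta} in the centre and, on the $j$-th edge, $\delta$
interactions of strength $v_j$ at $D$ and $w_j$ at $L$, where
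\begin{equation}\label{uvw}
u=\frac{\omega}{d^4}\,,\qquad
v_j=-\frac1{d^3}+\frac{\alpha_j}{d^2}\,,\qquad
w_j=-\frac1d+\beta_j\,.
\end{equation}
In both $v_j$ and $w_j$ the leading term is minus the reciprocal
length of the preceding interval. The cancellation this causes is
expressed by the following formulae.

\begin{lemma}\label{step}
Let $\ell=b-a>0$, and let $f\in W^{2,2}(a,b)$ be continued through a
$\delta$ interaction of strength $-\frac1\ell+\gamma$ at $b$. Then
\[
f(b)=f(a)+\ell f'(a_+)+r_1\,,\qquad
f'(b_+)=\gamma f(b)-\frac{f(a)}{\ell}+r_2\,,
\]
where $|r_1|\le\ell^{3/2}\|f''\|_{L^2(a,b)}$ and
$|r_2|\le\ell^{1/2}\|f''\|_{L^2(a,b)}$.
\end{lemma}

\begin{proof}
Put $r_1:=\int_a^b(b-x)f''(x)\,\D x$ and
$r_2:=\frac1\ell\int_a^b(x-a)f''(x)\,\D x$; the bounds follow from the
Schwarz inequality. Integration by parts gives the first formula, and
also $f'(b_-)=\frac1\ell(f(b)-f(a))+r_2$. Adding the jump
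$(-\frac1\ell+\gamma)f(b)$ we obtain the second one.
\end{proof}

\section{Norm-resolvent convergence}

We can now prove the theorem of \cite[Sec.~4]{ET07}, together with an
error bound.

\begin{theorem}\label{main}
Let $\omega\in\R$ and $\vec\alpha,\vec\beta\in\R^n$ be arbitrary, and
let $u,v_j,w_j$ be given by \eqref{uvw}. For every
$z\in\C\setminus\R$ there is a constant $C$ such that
\[
\big\|(H_d-z)^{-1}-(H-z)^{-1}\big\|\le C\,d^{1/2}\,,
\qquad 0<d\le\tfrac12\,.
\]
In particular, $H^{u,\vec v,\vec w}(d)\to H^{\omega,\vec\alpha,\vec\beta}$
in the norm-resolvent sense as $d\to0_+$.
\end{theorem}

\begin{proof}
Write $R:=(H-z)^{-1}$ and $R_d:=(H_d-z)^{-1}$. Take $F\in\HH$ with
$\|F\|\le1$ and set $\Psi:=RF$. The constants in the $\OO$ symbols
below are independent of $d$ and $F$. Since $\|\Psi\|\le|\Im z|^{-1}$
and $\Psi''=-F-z\Psi$, we have $\|\psi_j''\|=\OO(1)$. By
\eqref{sobolev} the functions $\psi_j,\psi_j'$ are uniformly $\OO(1)$,
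and so are the numbers $p,q_j$ of \eqref{pq}, \eqref{limit}.

\smallskip
\emph{The correction.} Put $\varphi_j:=\psi_j+h_j$, where $h_j$ is
continuous on $[0,\infty)$ and affine on each of the intervals
$[0,D]$, $[D,L]$, $[L,\infty)$. We choose the first piece so that
\begin{equation}\label{initial}
\varphi_j(0)=-d^2p\,,\qquad \varphi_j'(0)=-d^{-2}q_j\,,
\end{equation}
and then the other two slopes, one after the other, so that
$\varphi_j$ obeys \eqref{interaction} at $D$ and $L$ with the
strengths $v_j$ and $w_j$. The values $\varphi_j(0)$ do not depend on
$j$, and \eqref{limit} gives
\[
\sum_{j=1}^n\varphi_j'(0)=-d^{-2}\omega p=u\,\varphi_1(0)\,.
\]
Hence $(\varphi_1,\dots,\varphi_n)$ satisfies all the vertex conditions
of $H_d$.

\smallskip
\emph{Its size.} Between the vertices $\varphi_j''=\psi_j''$. We apply
Lemma~\ref{step} first on $(0,D)$, with $\ell=d^3$ and
$\gamma=\alpha_jd^{-2}$, and then on $(D,L)$, with $\ell=d$ and
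$\gamma=\beta_j$. Using \eqref{pq} in the form
$p-\alpha_jq_j=\psi_j(0)$ and $\beta_j\psi_j(0)+q_j=\psi_j'(0)$, we
find successively
\begin{alignat}{2}
\varphi_j(D)&=-d^2p-d\,q_j+\OO(d^{9/2})
 &&=-d\,q_j+\OO(d^2)\,,\label{s1}\\
\varphi_j'(D_+)&=\alpha_jd^{-2}\varphi_j(D)+d^{-1}p+\OO(d^{3/2})
 &&=d^{-1}\psi_j(0)+\OO(1)\,,\label{s2}\\
\varphi_j(L)&=\varphi_j(D)+d\,\varphi_j'(D_+)+\OO(d^{3/2})
 &&=\psi_j(0)+\OO(d)\,,\label{s3}\\
\varphi_j'(L_+)&=\beta_j\varphi_j(L)-d^{-1}\varphi_j(D)+\OO(d^{1/2})
 &&=\psi_j'(0)+\OO(d^{1/2})\,.\label{s4}
\end{alignat}
By \eqref{initial}, \eqref{s1} and \eqref{s3}, the broken line
$h_j=\varphi_j-\psi_j$ is $\OO(1)$ at its nodes $0,D,L$. Furthermore,
$\psi_j(L)=\psi_j(0)+\OO(d)$ and, by the Schwarz inequality,
$\psi_j'(L)=\psi_j'(0)+\OO(d^{1/2})$. Thus \eqref{s3} and \eqref{s4}
give $h_j(L)=\OO(d)$ and $h_j'(L_+)=\OO(d^{1/2})$. As the pieces are
affine,
\begin{equation}\label{h}
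h_j=\OO(1)\ \text{ on }[0,L]\,,\qquad
|h_j|+|h_j'|=\OO(d^{1/2})\ \text{ on }(L,2]\,.
\end{equation}

\smallskip
\emph{The cut-off.} Fix a smooth function $\chi$ equal to one on
$[0,1]$ and to zero on $[2,\infty)$, and define $G,E\in\HH$ by
\[
G_j:=\chi h_j\,,\qquad E_j:=-\chi''h_j-2\chi'h_j'-z\chi h_j\,.
\]
Since $L\le 2d$ and $\chi',\chi''$ vanish outside $[1,2]$, the bounds
\eqref{h} imply $\|G\|+\|E\|=\OO(d^{1/2})$. The components of $\Psi+G$
coincide with $\varphi_j$ on $[0,1]$, so $\Psi+G\in\dom H_d$, and
$(H_d-z)(\Psi+G)=F+E$. Applying $R_d$ we arrive at
\begin{equation}\label{difference}
(R_d-R)F=G-R_dE\,.
\end{equation}
The norm of the right-hand side is at most
$\|G\|+|\Im z|^{-1}\|E\|=\OO(d^{1/2})$, uniformly in $F$.
\end{proof}

Note that we never divided by an expression involving the parameters.
In particular, the case $\alpha_j=0$ requires no separate treatment,
whereas the kernel expansions of \cite{ET07} contain $1/\alpha_j$.

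\section{Trace norm and optimality of the rate}

The argument of \cite{ET07} is carried out in the Hilbert--Schmidt
norm. Nothing is lost by working with the operator norm instead.

\begin{corollary}
The estimate of Theorem~\ref{main} holds in the trace norm, and hence
in the Hilbert--Schmidt norm, with $C$ replaced by $3nC$.
\end{corollary}

\begin{proof}
The functions $\Psi\in\dom H$ with $\Psi(0)=\Psi'(0)=0$ and
$\Psi(D)=\Psi(L)=0$ form a subspace of codimension at most $n+2n$ in
$\dom H$. They belong to $\dom H_d$ and satisfy $H_d\Psi=H\Psi$, so
$(R_d-R)(H-z)\Psi=0$. Therefore $R_d-R$ has rank at most $3n$.
\end{proof}

The identity \eqref{difference} also yields a bound from below.

\begin{proposition}
In the situation of Theorem~\ref{main} there is a $c>0$ such that
$\|R_d-R\|\ge c\,d^{1/2}$ for all sufficiently small $d$.
\end{proposition}

\begin{proof}
The values $p=1$, $q_2=\omega$ and $q_j=0$ for $j\ne2$ satisfy
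\eqref{limit} and correspond to $\psi_1(0)=1$. Hence we can fix a
$\Psi\in\dom H$ with $\psi_1(0)\neq0$ whose components are affine on
$[0,1]$, normalized so that $F:=(H-z)\Psi$ has norm one. We apply to
it the construction of Section~4. The remainders in Lemma~\ref{step}
now vanish and $\psi_j'(L)=\psi_j'(0)$, so $\OO(d^{1/2})$ improves to
$\OO(d)$ in \eqref{s4} and \eqref{h}. It follows that
$\|E\|_{L^1}=\OO(d)$. By \eqref{sobolev} the operator
$R^*=(H-\bar z)^{-1}$ is bounded from $L^2$ to $L^\infty$, so
$\|RE\|=\OO(d)$ by duality. Theorem~\ref{main} then gives
\[
\|R_dE\|\le\|RE\|+\|R_d-R\|\,\|E\|=\OO(d)\,.
\]
On the other hand, $G_1$ is affine on the interval $[D,L]$ of length
$d$, and by \eqref{s1} and \eqref{s3} its endpoint values are
$-\psi_1(0)+\OO(d)$ and $\OO(d)$. Thus
$\|G\|^2\ge\frac13|\psi_1(0)|^2d+\OO(d^2)$, and the claim follows from
\eqref{difference}.
\end{proof}

\end{document}
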